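\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\darg}{darg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\SL}{SL}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\begin{document}

\begin{center}
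\Large
\textbf{Mahler measures of the modular curves $X_1(N)$ of large level}
\normalsize
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}

\emph{Abstract.}
For every sufficiently large $N$, we construct a defining equation of $X_1(N)$ over $\Q$ whose Mahler measure is $L'(f,0)$, where $f$ is a nonzero cusp form of weight $2$ and level $N$ with integer coefficients. Brunault had obtained such an identity for $N=13$. The main step is to find two modular units whose absolute values have disjoint level curves. When $16$ divides $N$, we give an explicit equation over $\Z$ and an explicit cusp form. The case $N=16$ proves an identity conjectured by Brunault.

\vspace{.5cm}

Let $T^2$ be the torus $|X|=|Y|=1$ in $\C^2$. The Mahler measure of a nonzero $P\in\C[X,Y]$ is the mean value
\[
m(P)=\frac{1}{(2\pi i)^2}\int_{T^2}\log|P(X,Y)|\,\frac{dX}{X}\frac{dY}{Y}.
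\]

Since the work of Deninger \cite{Den} and Boyd \cite{Boyd}, one expects $m(P)$ to be given, in favourable cases, by an $L$-value attached to the curve $P=0$. In genus $1$, identities of this kind were proved by Rodriguez Villegas for some CM curves \cite{RV}, and by Brunault, Mellit and Rogers--Zudilin in conductors $11$, $14$ and $15$ \cite{Br06,Mel,RZ}. Families of genus $2$ and $3$ are studied through their elliptic quotients in \cite{BZ,LQ}.

Brunault \cite{Br15} treated the curve $X_1(13)$, whose Jacobian is a simple abelian surface over $\Q$. He proved that one of its equations has Mahler measure $2L'(f,0)$, where $f$ is the trace of a newform of level $13$. He also found an analogous identity numerically for $X_1(16)$, and identities involving Dirichlet $L$-values for $X_1(18)$ and $X_1(25)$. The regulator of two modular units along a modular symbol is known in every level \cite{Zud,Br16}. The obstacle to further identities is therefore the path of integration: it ends where the curve meets $T^2$, and such points are usually not cusps.

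We overcome this obstacle in all large levels. Let $C$ be a smooth projective geometrically connected curve over $\Q$. By a \emph{defining equation} of $C$ we mean an irreducible $P\in\Q[X,Y]$ such that $P(x,y)=0$ for two nonconstant functions $x,y$ generating $\Q(C)$.

\begin{thm}\label{main}
For every sufficiently large integer $N$, the curve $X_1(N)$ has a defining equation $P\in\Q[X,Y]$, without zeros on $T^2$, such that
\[
m(P)=L'(f,0)>0
\]
for some $f\in S_2(\Gamma_1(N))$ with Fourier coefficients in $\Z$. If $N$ is a power of a prime $p\geq5$, then $x$ and $y$ can be taken to be modular units.
\end{thm}

Along an arithmetic progression of levels, we get explicit equations with integer coefficients. For $0<m<N/2$, put
\[
E_m=q^{NB_2(m/N)/2}\prod_{\substack{k\geq1\\ k\equiv\pm m\ (N)}}(1-q^k),\qquad B_2(a)=a^2-a+\tfrac16 .
\]

\begin{thm}\label{explicit}
Let $N=8n$ with $n\geq 2$ even, and let $P_N\in\Z[X,Y]$ be the primitive irreducible polynomial relating the modular units
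\[
x=\frac{E_{n-1}E_{n+1}}{E_{3n-1}E_{3n+1}},\qquad y=\frac{E_n}{E_{3n}}.
\]
Then $P_N$ is a defining equation of $X_1(N)$ and $m(P_N)=L'(f_N,0)>0$, where $f_N\in S_2(\Gamma_1(N))$ is the cusp form with coefficients in $\Z$ given by \eqref{fN}.
\end{thm}

For $N=16$, this proves the conjecture of \cite[\S6.1]{Br15} (Corollary \ref{cor16}).

Note that Theorem \ref{main} falls short of the ideal statement in two respects: we have not computed the bound on $N$, and $P$ has rational coefficients, as do the polynomials which Guo and Tao attach to Dirichlet $L$-values \cite{GT}. Also, when $N$ is composite, the form $f$ may come from a lower level.

Sections \ref{sec jensen} and \ref{sec reg} reduce both theorems to finding a closed path of integration. Sections \ref{sec kron} to \ref{sec proof} prove Theorem \ref{main}. The last section proves Theorem \ref{explicit} and uses only the first two.

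\section{Jensen's formula}\label{sec jensen}

In this section we write $m(P)$ as a path integral, as in \cite{Den}, and we show how to pass to a covering.

Let $P$ be a defining equation of $C$, with coordinates $x,y$. It has no zero on $T^2$ if and only if no point of $C(\C)$ satisfies $|x|=|y|=1$. The leading coefficient of $P$ with respect to $X$ is
\begin{equation}\label{lead}
A(Y)=A_0\prod_{s}(Y-y(s))^{-\ord_s x}\qquad(A_0\in\Q^\times),
\end{equation}
where $s$ runs through the poles of $x$ with $y(s)\neq\infty$. Orient the set $\{|y|=1\}\subset C(\C)$ by increasing $\arg y$. Then Jensen's formula reads
\begin{equation}\label{jensen}
m(P)=m(A)+\frac1{2\pi}\int_{|y|=1}\log^+|x|\,\darg y .
\end{equation}
On this set, $\log|x|\darg y$ agrees with the closed form
\[
\eta(x,y)=\log|x|\darg y-\log|y|\darg x .
\]

The next proof multiplies a function by a large power of another one in order to fix the sign of a logarithm. A similar device appears in \cite{GT}.

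\begin{lem}\label{cover}
Let $C'\to C$ be a finite morphism of curves over $\Q$. If $C$ has a defining equation $P$ without zeros on $T^2$, then $C'$ has a defining equation $P'$ without zeros on $T^2$ such that $m(P')=k\,m(P)$ for some integer $k\geq1$.
\end{lem}

\begin{proof}
We may assume that the degree $d$ is at least $2$. Take a generator of $\Q(C')$ over $\Q(y)$ which is integral over $\Q[y]$, and divide it by a large power of $y$. We get a generator $t$ which is regular on $\{1\leq|y|\leq\infty\}$. Only finitely many fibres of $y$ on $C'$ are ramified, contain a pole of $t$, contain a zero or pole of $x$, or contain two points with the same value of $t$. Choose a small $\delta\in\Q^\times$ such that $w=1-\delta t$ has no zero in these fibres or in $\{1\leq |y|\leq\infty\}$. The function
\[
u=w^d/\mathrm{N}_{C'/C}(w)
\]
has norm $1$, and has no zero or pole in $\{1\leq|y|\leq\infty\}$.

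Put $x'=x^nu$. If $s$ is a zero of $w$, then $x'$ vanishes at $s$ and at no other point of the unramified fibre of $y$ through $s$. Hence $\Q(C')=\Q(x',y)$. On $\{|y|=1\}$, the function $\log|x|$ is bounded away from $0$ and $\log|u|$ is bounded. So for $n$ large, $\log|x'|$ is nonzero there and has the sign of $\log|x|$. As $u$ has norm $1$, the integral in \eqref{jensen} for $(x',y)$ is $nd$ times the one for $(x,y)$.

Scale the equation $P'$ of $(x',y)$ so that the constant in \eqref{lead} is $A_0^{nd}$. Since $x'$ and $x^n$ have the same poles in $\{|y|>1\}$, the term $m(A)$ is also multiplied by $nd$.
\end{proof}

\section{Brunault's formula}\label{sec reg}

In this section we give a condition on two modular units which ensures that their regulator along any closed cycle is the $L$-value of a \emph{cusp} form.

Write $\e(z)=e^{2\pi iz}$, $q=\e(\tau)$ and $\zeta=\e(1/N)$. A point of $Y_1(N)(\C)$ is a homothety class of pairs $(\Lambda,z)$, where $z\in\C/\Lambda$ has order $N$; the point $\tau$ corresponds to $(\Z\tau+\Z,1/N)$. In this model, a function is defined over $\Q$ when its expansion at the cusp $0$ is rational.

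For $\Lambda=\Z\tau+\Z$ and $z=a\tau+b\notin\Lambda$ with $0\leq a<1$ and $b\in\R$, put
\begin{equation}\label{ell}
\ell(z)=-\pi B_2(a)\imag\tau+\sum_{k\geq0}\log|1-q^k\e(z)|+\sum_{k\geq1}\log|1-q^k\e(-z)|.
\end{equation}
This defines an even function on $\C/\Lambda-\{0\}$ which depends only on the homothety class of $(\Lambda,z)$. The Siegel units $g_{a,b}$, indexed by nonzero $(a,b)\in(\Z/N\Z)^2$, satisfy $\log|g_{a,b}(\tau)|=\ell((a\tau+b)/N)$. For $h\in\SL_2(\Z)$, the functions $g_{a,b}\circ h$ and $g_{(a,b)h}$ differ by a root of unity, and $g_{0,m}^{12N}\in\Q(X_1(N))$. See \cite[Ch.~2]{KL} and \cite[\S1]{Br16}.

Fix a prime $p$ dividing $N$.

\begin{definition}
An even function $\alpha:\Z/N\Z\to\R$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $\sum_{j=0}^{p-1}\alpha(m+jN/p)=0$ for every $m$;
\item[(A2)] $\alpha(m)=0$ whenever the order of $m$ in $\Z/N\Z$ is prime to $p$.
\end{enumerate}
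We then define the harmonic function $U_\alpha(\Lambda,z)=\sum_m\alpha(m)\ell(mz)$ on $Y_1(N)(\C)$.
\end{definition}

Condition (A1) is Yu's orbit condition at $p$ (see \cite[\S2.2]{Yang}). It says that the Fourier transform $\hat\alpha(k)=\sum_m\alpha(m)\zeta^{mk}$ vanishes when $p\mid k$.

Let $h\in\SL_2(\Z)$ have bottom row $(c,d)$. We call $\pm c\bmod N$ the \emph{label} of the cusp $h\infty$. The cusp is \emph{wide} if $p\nmid c$, and \emph{narrow} otherwise. By \eqref{ell}, we have
\[
U_\alpha(h\tau)=o_c(\alpha)\imag\tau+\mathrm{const}+o(1),\qquad o_c(\alpha)=-\pi\sum_m\alpha(m)B_2(\{mc/N\}),
\]
as $\imag\tau\to\infty$. At a narrow cusp, (A1) gives $o_c(\alpha)=0$, so $U_\alpha$ extends harmonically. At a wide cusp, (A2) shows that the constant is zero.

For admissible $\alpha,\beta$, put $\eta_{\alpha,\beta}=\sum_{m,n}\alpha(m)\beta(n)\eta(g_{0,m},g_{0,n})$. By the above, this form is $O(|\log|s||)\,|ds|$ in a local parameter $s$ at any cusp. Its integral along a path in $X_1(N)(\C)$ therefore depends only on the homology class of the path relative to its ends.

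For $a,b\in\Z/N\Z$, consider the Eisenstein series of weight $1$
\[
e_{a,b}=\delta(a)B(b)+\delta(b)B(a)+\sum_{\substack{m,n\geq1\\(m,n)\equiv(a,b)}}q^{mn/N}-\sum_{\substack{m,n\geq1\\(m,n)\equiv-(a,b)}}q^{mn/N}.
\]
Here $\delta$ is the indicator function of $0$, $B(0)=0$, and $B(a)=\frac12-\{a/N\}$ for $a\neq0$. For a modular form $F=\sum a_rq^r$ of weight $2$, let $L^*(F)$ be the constant term at $s=0$ of $(2\pi)^{-s}\Gamma(s)\sum_{r>0}a_rr^{-s}$. If $F$ is a cusp form, then $L^*(F)=L'(F,0)$. The following formula, which extends that of Mellit, Brunault and Zudilin \cite{Zud}, is stated here after replacing $\tau$ by $\tau/N$ in the Eisenstein series.

\begin{thm}[{\cite[Thm 1]{Br16}}]\label{brunault}
For nonzero $(a,b),(c,d)\in(\Z/N\Z)^2$, we have
\[
\int_0^{i\infty}\eta(g_{a,b},g_{c,d})=\pi L^*(e_{a,d}e_{b,-c}+e_{a,-d}e_{b,c}).
\]
\end{thm}

Let $\xi(c,d)=\{h0,h\infty\}$ be the Manin symbol of a matrix $h$ with bottom row $(c,d)$. As $\beta$ is even, Theorem \ref{brunault} gives
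\begin{equation}\label{Fcd}
\int_{\xi(c,d)}\eta_{\alpha,\beta}=\pi L^*(F_{c,d}),\qquad F_{c,d}=2\sum_{m,n}\alpha(m)\beta(n)\,e_{mc,nd}\,e_{md,-nc}.
\end{equation}
Every class in $H_1(X_1(N)(\C),\Z)$ is an integral combination of Manin symbols with zero boundary \cite{Man}. Products of weight $1$ series are attached to Manin symbols in a related way in \cite{BG}.

\begin{pro}\label{cuspidal}
Let $\alpha,\beta$ be admissible. If $\gamma=\sum_ir_i\,\xi(c_i,d_i)$ has zero boundary, then $F=\sum_ir_iF_{c_i,d_i}$ belongs to $S_2(\Gamma_1(N))$, and $\int_\gamma\eta_{\alpha,\beta}=\pi L'(F,0)$.
\end{pro}

\begin{proof}
We use Hecke's series $G_v$ of weight $1$, where $v=(v_1,v_2)\in(\Z/N\Z)^2$. With a suitable normalization, they have the following properties (\cite[Ch.~VII]{Sch}, \cite[\S3]{Br16}). We have $G_v|g=G_{vg}$ for $g\in\SL_2(\Z)$, and $e_{a,b}=\frac1N\sum_s\zeta^{sa}G_{(b,-s)}$. The constant term of $G_v$ is $B(v_1)+\delta(v_1)C(v_2)$, where $C(0)=0$ and $C(b)=\frac12\frac{1+\zeta^b}{1-\zeta^b}$ otherwise. Both $B$ and $C$ are odd. Thus
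\[
F_{c,d}=\frac2{N^2}\sum_{n,s,s'}\beta(n)\hat\alpha(sc+s'd)\,G_{(nd,-s)}G_{(-nc,-s')}.
\]
Let $h=\mat abcd\in\SL_2(\Z)$. Substitute $s=bk-dj$ and $s'=cj-ak$, so that $sc+s'd=-k$. Then apply a matrix $g\in\SL_2(\Z)$ with bottom row $(g_3,g_4)$, and rename $(n,j)g$ as $(i,j)$. We obtain
\[
F_{c,d}|g=\frac2{N^2}\sum_{i,j,k}\beta(ig_4-jg_3)\hat\alpha(k)\,G_vG_{v'},\qquad
\begin{aligned}v&=d\,(i,j)-bk\,(g_3,g_4),\\ v'&=-c\,(i,j)+ak\,(g_3,g_4).\end{aligned}
\]
This depends on $g$ only through $(g_3,g_4)$ modulo $N$, so $F_{c,d}\in M_2(\Gamma_1(N))$. The constant term splits into four sums. Let $r$ be the order of $g_3$ in $\Z/N\Z$.

In the first sum, the factor $B(v_1)B(v_1')$ depends only on $i$ and on $k\bmod r$. If $p\mid r$, the sum over $j$ vanishes by (A1) for $\beta$. If $p\nmid r$, the sum of $\hat\alpha(k)$ over a class modulo $r$ is a combination of the $\alpha(m)$ with $rm=0$, and vanishes by (A2).

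In the second sum, the factor $\delta(v_1)\delta(v_1')$ forces $i=kg_3=0$. If $\hat\alpha(k)\neq0$, then $p\nmid k$, so $p\nmid r$ and $\beta(-jg_3)=0$ by (A2). This sum vanishes too.

The third sum is
\[
\psi(h)=\sum_{i,j,k}\beta(ig_4-jg_3)\hat\alpha(k)\,B(v_1)\delta(v_1')C(v_2').
\]
It depends only on $\pm h$ modulo $N$. Multiplying $h$ on the right by $\mat1101$ replaces $(v,v')$ by $(v-v',v')$, which does not change $\psi$. Multiplication on the left by this matrix is absorbed by the substitution $(i,j)\mapsto(i,j)+k(g_3,g_4)$. Hence $\psi(h)$ depends only on the cusp $h\infty$ of $X_1(N)$.

Finally, right multiplication by $\mat0{-1}10$ replaces $(v,v')$ by $(v',-v)$. So the fourth sum is minus the value of $\psi$ at the cusp $h0$. The constant term of $F|g$ is therefore $2N^{-2}\psi(\partial\gamma)=0$. Thus $F$ is a cusp form, and \eqref{Fcd} completes the proof.
\end{proof}

\section{Kronecker's limit formula}\label{sec kron}

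In this section and the next one, $N$ is a power of a prime $p\geq5$. All estimates are uniform in $p$. We construct a function $U_\alpha$ which tends to $+\infty$ at a single cusp, and we approximate it on the whole curve.

Normalize $\Lambda$ to have covolume $1$, and put $\langle\omega,\omega'\rangle=\imag(\bar\omega\omega')$. The \emph{label} of $\omega\in\Lambda$ is $\nu(\omega)=N\langle\omega,z\rangle\in\Z/N\Z$. Kronecker's second limit formula \cite[Ch.~20]{Lang} states that $\sum_{\omega\neq0}\e(\langle\omega,z\rangle)|\omega|^{-2s}$ tends to $-2\pi\ell(z)$ as $s\to1^+$. Hence
\[
-2\pi U_\alpha=\lim_{s\to1^+}\sum_{\omega\neq0}\hat\alpha(\nu(\omega))|\omega|^{-2s}.
\]
The Fourier series of $B_2$ gives similarly
\begin{equation}\label{order}
-2\pi o_c(\alpha)=\sum_{k\in\Z-\{0\}}\hat\alpha(kc)k^{-2}.
\end{equation}
Since $N$ is a power of $p$, an even function $\alpha$ is admissible exactly when $\hat\alpha$ is supported on $(\Z/N\Z)^\times$ and has sum zero. So for $d\in(\Z/N\Z)^\times$, the functions
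\[
Z_d=\lim_{s\to1^+}\Bigl(\sum_{\nu(\omega)=d}|\omega|^{-2s}-\frac1{\phi(N)}\sum_{p\,\nmid\,\nu(\omega)}|\omega|^{-2s}\Bigr),\qquad
H_d=\sum_{m\geq1,\ p\,\nmid\, m}\frac{\mu(m)}{m^2}Z_{d/m}
\]
are of the form $U_\alpha$. There is one wide cusp for each label in $(\Z/N\Z)^\times/\pm1$. By \eqref{order} and M\"obius inversion,
\begin{equation}\label{orderH}
o_c(H_d)=\mathbf 1_{c=\pm d}-2/\phi(N)\qquad(p\nmid c).
\end{equation}

Let $\Pi(w)=(1-|w|^2)/|1-w|^2$ be the Poisson kernel of the unit disc.

\begin{lem}\label{poisson}
Let $u,\omega_0\in\C$ with $n=\langle u,\omega_0\rangle>0$. Put $L=\omega_0+\Z u$ and $t=\max_{\omega\in L}|\omega|^{-2}$. Then
\[
\sum_{\omega\in L}|\omega|^{-2}=\frac\pi n\,\Pi(\e(\omega_0/u))\leq\frac\pi n\coth\frac{\pi}{nt}\leq t+\frac\pi n .
\]
The middle bound increases with $t$ and decreases with $n$.
\end{lem}

\begin{proof}
The equality is the imaginary part of the partial fraction expansion of the cotangent. Put $w=\e(\omega_0/u)$. For the first inequality we may assume that $\Pi(w)=\coth b$ with $b>0$. Then $w$ lies on the circle with diameter $[e^{-2b},1]$, so $e^bw=(1+v)/(1-v)$ with $|v|=\tanh(b/2)$. The series $\log\frac{1+v}{1-v}$ has nonnegative coefficients, whence $|\log w+b|\leq b$. For the element $\omega=u\log w/(2\pi i)$ of $L$, this says that $|\omega|^2\leq nb/\pi$. Thus $b\geq\pi/(nt)$. The remaining assertions hold because $x\coth x$ is increasing and at most $1+x$ for $x>0$.
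\end{proof}

The lattice $\Lambda_0=\ker\nu$ has covolume $N$. Let $u$ be a shortest nonzero vector of $\Lambda_0$, so that $|u|^2\leq2N$. As $\omega$ runs through the vectors with label $d\in(\Z/N\Z)^\times$, the integers $\langle u,\omega\rangle$ fill one class modulo $N$, and each value is taken on one coset of $\Z u$. Let $n_d$ be the representative of this class with $|n_d|<N/2$; note that $n_d\equiv dn_1$. Define
\[
L_d=\{\omega\in\Lambda:\nu(\omega)=d,\ \langle u,\omega\rangle=n_d\},\qquad S_d=\sum_{\substack{\omega\in L_d\\ \omega\text{ primitive in }\Lambda}}|\omega|^{-2},\qquad t^*=\max_{p\,\nmid\,\nu(\omega)}|\omega|^{-2}.
\]

\begin{pro}\label{approx}
Uniformly on $Y_1(N)(\C)$ and in $d$, we have
\[
H_d=S_d-M+O(N^{-1/2}),\qquad\text{where}\quad 0\leq M\ll\frac{t^*+\log N}{N}.
\]
\end{pro}

\begin{proof}
Let $\tilde S_d$ be the sum of $|\omega|^{-2}$ over all of $L_d$, and let $\tilde S$ be the average of the $\tilde S_d$. Consider a coset of $\Z u$ on the line $\langle u,\omega\rangle=n\neq0$. Comparing with an integral, we have on this coset
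\[
\sum|\omega|^{-2s}=|u|^{2s-2}|n|^{1-2s}\int_\R\frac{dx}{(1+x^2)^s}+O\bigl(|u/n|^{2s}\bigr)\qquad(1\leq s\leq2).
\]
For $n=n_d+kN$ with $k\neq0$, we may replace $n$ by $kN$ in the main term, with a total error $O(1/(k^2N))$. The main terms are then independent of $d$, so $Z_d=\tilde S_d-\tilde S+O(1/N)$. It follows that
\[
H_d=\sum_{p\,\nmid\, m}\frac{\mu(m)}{m^2}\tilde S_{d/m}-M+O(1/N),\qquad 0\leq M\leq\tilde S .
\]

No vector of $L_d$ is divisible by $p$. For $p\nmid m$, the set $L_d\cap m\Lambda$ equals $mL_{d/m}$ if $mn_{d/m}=n_d$, and is empty otherwise. So the terms with $mn_{d/m}=n_d$ add up to $S_d$. For any other $m$, the integer $j=mn_{d/m}$ satisfies $j\equiv n_d\bmod N$ and $|j|>N/2$. Lemma \ref{poisson} gives
\[
m^{-2}\tilde S_{d/m}\leq\frac{\pi}{m|j|}+\frac{|u|^2}{j^2}\ll\min\Bigl(\frac1{m^2},\frac1{mN}\Bigr)+\frac N{j^2}.
\]
Each $j$ arises from $O(|j|^{1/2})$ divisors $m$. These terms therefore contribute $O(N^{-1/2})$.

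It remains to prove that $\sum_d\tilde S_d\ll t^*+\log N$. If $n_1=0$, all the $L_d$ lie on the line $\R u$, and the sum is $O(t^*)$. Otherwise $\tilde S_d\leq\pi/|n_d|+|\omega_d|^{-2}$, where $\omega_d$ is a shortest vector of $L_d$. The $n_d$ are nonzero multiples of $g=\gcd(n_1,N)$, each occurring at most $g$ times, so $\sum_d1/|n_d|\ll\log N$. The $\omega_d$ are distinct and fewer than $N$ in number. Those on the line spanned by a shortest vector of $\Lambda$ contribute $O(t^*)$. Off this line, $\Lambda$ has $O(R^2)$ vectors of length at most $R$, for every $R>0$. So the other $\omega_d$ contribute $O(\log N)$.
\end{proof}

\section{Separating two level curves}\label{sec sep}

Put $\lambda=0.805$. In this section we construct a function $K=U_\beta$ which does not vanish on the level curve $H_1=\lambda$. The value of $\lambda$ is chosen so that
\begin{equation}\label{lambda}
\max\Bigl(\frac\pi4,\ \frac\pi7\coth\frac{\pi}{7\cdot0.71},\ \frac\pi5\coth\frac\pi{5\cdot0.6}\Bigr)<\lambda<\frac{4\pi}{9\sqrt3}.
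\end{equation}
These four numbers are $0.7853\ldots$, $0.8021\ldots$, $0.8047\ldots$ and $0.8061\ldots$.

Write $n=|n_1|$. Let $\omega$ be a shortest primitive vector in $L_1$, if there is one, and put $t=|\omega|^{-2}$. Since $\Lambda_0$ has index prime to $6$ in $\Lambda$, the vector $u$ is not divisible by $2$ or $3$ in $\Lambda$. So if $l\in\{2,3\}$ divides $n$, one of the $l$ cosets of $l\Z u$ in $L_1$ is contained in $l\Lambda$.

\begin{lem}\label{compact}
There is a compact interval $I\subset(0,\infty)$ such that, for $N$ large, $t\in I$ at every point where $H_1=\lambda$. At these points, $H_d=S_d+o(1)=O(1)$ for every $d$, uniformly as $N\to\infty$. The set $\{H_1=\lambda\}\subset Y_1(N)(\C)$ is compact.
\end{lem}

\begin{proof}
Consider a sequence of points with $H_1=\lambda$ and $N\to\infty$. Proposition \ref{approx} gives $S_1\geq\lambda-o(1)$, so $\omega$ exists. If $t\to\infty$, then $\omega$ is a shortest vector of $\Lambda$, so $t^*=t$ and $H_1\to\infty$. This is impossible.

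Suppose that $t\to0$. We cannot have $n=0$, since then $u=\pm N\omega$ and $t\geq N/2$. For $n=2$ and $n=3$, Lemma \ref{poisson} applied to the primitive cosets of $n\Z u$ gives $S_1\leq t+\pi/4$ and $S_1\leq2t+2\pi/9$ respectively. For $n\geq4$, the terms of $\tilde S_1$ other than the largest add up to at most $\pi/4$, so $S_1\leq t+\pi/4$. All these bounds contradict \eqref{lambda}. Hence $n=1$, and every vector of $L_1$ is primitive. If $|u|$ stayed bounded below along a subsequence, we would get $S_1\ll\sum_{k\geq1}\min(t,k^{-2})\to0$. Thus $u\to0$, and Lemma \ref{poisson} gives $S_1\to\pi$. A vector with label prime to $p$ does not lie on $\R u$, so $t^*\leq|u|^2\to0$. Therefore $H_1\to\pi$, which is again impossible.

This proves the first assertion. Every nonzero vector of $\Lambda$ has length at least $\min(|\omega|,1/|\omega|)$, and the other assertions follow.
\end{proof}

Since $\omega$ is primitive with label $1$, we can write
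\begin{equation}\label{coord}
\Lambda=(\Z\tau+\Z)\omega,\qquad z=\frac\tau N\omega,\qquad\tau=N\theta+it,\qquad|\theta|\leq\tfrac12 .
\end{equation}
Then $\Lambda_0=(\Z\tau+\Z N)\omega$, so $u=\pm(n\tau-jN)\omega$ for some integer $j$ prime to $n$. Complex conjugation preserves every $U_\alpha$ and changes the sign of $\theta$, so we assume that $\theta\geq0$. We put $\sigma=N(\theta-\frac13)$.

Let $a=(p-1)/(2p)\in[\frac25,\frac12)$ and $z'=(aN)z$. Define
\[
\ell^\flat(v)=\ell(v)-\tfrac12\ell(v+z')-\tfrac12\ell(v-z'),\qquad K_0=\ell^\flat(2z)-\ell^\flat(z).
\]
As $aN$ is a multiple of $N/p$, the function $K_0$ is of the form $U_\beta$ for $N$ large. The next lemma will show that it can vanish on $\{H_1=\lambda\}$ only where $\sigma$ is bounded.

\begin{lem}\label{K0}
Let $I\subset(0,\infty)$ be a compact interval. Consider points of the form \eqref{coord} with $t\in I$ and $0\leq\theta\leq\frac12$. There are $c_1,C_1>0$, depending only on $I$, such that the following holds for $N$ large.
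\begin{enumerate}
\item[(i)] If $\theta\leq\frac25$, then $|NK_0|\leq C_1(1+|\sigma|)$.
\item[(ii)] If $t\geq0.71$, then $-\sgn(\sigma)NK_0\geq c_1|\sigma|-C_1$.
\item[(iii)] Let $N\to\infty$. If $\theta\to0$, then $K_0\to\log2$. If $\theta\to\frac12$, then $K_0\to-\infty$. If $t\geq0.6$ and $\theta$ tends to $\frac15$ or $\frac25$, then $\liminf|K_0|>0$.
\end{enumerate}
\end{lem}

\begin{proof}
After division by $\omega$, we have $z=\theta+it/N$ and $z'=a\tau$. Expanding the logarithms in \eqref{ell}, we find
\begin{equation}\label{K0 expansion}
K_0=\log|1+\e(\tau/N)|-R(\theta)+O(1/N),\qquad R(\theta)=\sum_{j\geq1}\frac{\rho_j}{j}\Delta(j\theta),
\end{equation}
where, with $q^a=\e(a\tau)$,
\[
\Delta(\theta)=\cos2\pi\theta-\cos4\pi\theta=2\sin\pi\theta\sin3\pi\theta,\qquad\rho_j=\real\frac{q^{aj}+q^{(1-a)j}-2q^j}{1-q^j}.
\]
For $r=e^{-2\pi t}$ we have
\[
|\rho_j|\leq\bar\rho_j:=\frac{r^{2j/5}+r^{3j/5}+2r^j}{1-r^j}.
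\]
So for fixed $\rho_j$, the function $R$ is bounded and Lipschitz, uniformly for $t\in I$, and it vanishes at $0$ and $\frac13$. If $\theta$ stays away from $\frac12$, the logarithm in \eqref{K0 expansion} equals $k(\theta)+O(1/N)$, where $k(\theta)=\log(2\cos\pi\theta)$. This proves (i) and the first two statements of (iii). It also shows that $K_0\leq-1$ in a fixed neighbourhood of $\theta=\frac12$, which gives (ii) there.

For $\theta<\frac12$, put $v=4\cos^2\pi\theta\in(0,4]$. Then $|k(\theta)|=\frac12|\log v|\geq|v-1|/(v+1)$. Hence
\begin{align*}
|\Delta(\theta)|&=\tfrac12(4-v)|v-1|\leq\tfrac12(4-v)(v+1)|k(\theta)|\leq\tfrac{25}8|k(\theta)|,\\
|\Delta(j\theta)|/j&\leq2|\sin3\pi\theta|=\sqrt{4-v}\,|v-1|\leq\sqrt{4-v}\,(v+1)|k(\theta)|\leq4.31\,|k(\theta)|.
\end{align*}
If $t\geq0.71$, then $\bar\rho_1<0.263$, and summing geometric series gives $\sum_{j\geq2}\bar\rho_j<0.0393$. Therefore $|R(\theta)|\leq0.992\,|k(\theta)|$. Since $k(\theta)$ has the sign of $-\sigma$ and $|k(\theta)|\gg|\theta-\frac13|$, we get (ii).

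If $t\geq0.6$, then $\bar\rho_1<0.381$ and $\sum_{j\geq2}\bar\rho_j<0.077$. For $\theta\in\{\frac15,\frac25\}$ we have $|\Delta(j\theta)|\leq\sqrt5/2$, so $|R(\theta)|<0.47$. On the other hand $|k(\theta)|=\log\frac{1+\sqrt5}2>0.48$. This completes the proof of (iii).
\end{proof}

In the region where $\sigma$ is bounded we need a correction term. Let $\eps=\pm1$ be congruent to $N$ modulo $3$, and put $\zeta_3=\e(1/3)$. For $\tau'=\sigma+it=\tau-N/3$, define
\[
w=\e\Bigl(-\frac\eps3-\frac1{9\tau'}\Bigr),\qquad\Phi(\tau')=3\Pi(w)-\Pi(-w),\qquad\Psi(\tau')=\frac\pi9\bigl(\Pi(\zeta_3w)+\Pi(\bar\zeta_3w)\bigr).
\]

\begin{lem}\label{neck}
\begin{enumerate}
\item[(i)] If $u=\pm3\tau'\omega$ and $N\geq7$, then $S_1=\Psi(\tau')$ and $3S_{1/3}-4S_{2/3}=\pi\Phi(\tau')$.
\item[(ii)] If $\Psi(\tau')=\lambda$, then $\Phi(\tau')\neq0$.
\item[(iii)] If $t$ is bounded and $|\sigma|$ is large enough, then $\eps\Phi(\tau')$ has the sign of $-\sigma$.
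\end{enumerate}
\end{lem}

\begin{proof}
Take $u=-3\tau'\omega=(N-3\tau)\omega$. The vector $\omega_1=(\omega-\eps u)/3$ belongs to $\Lambda$ and has label $1/3$. Moreover $\langle u,\omega_1\rangle=1$ and $\e(\omega_1/u)=w$. So $(u,\omega_1)$ is a basis of $\Lambda$, and the primitive vectors of $L_{1/3}$, $L_{2/3}$ and $L_1$ form the sets
\[
\omega_1+\Z u,\qquad2\omega_1+u+2\Z u,\qquad3\omega_1\pm u+3\Z u .
\]
Lemma \ref{poisson} now gives (i).

Put $x=\real w$. The sign of $\Phi$ is that of $1+|w|^2+4x$. If this quantity vanishes, then $-\frac12<x\leq\sqrt3-2$, and
\[
\Pi(\zeta_3w)+\Pi(\bar\zeta_3w)=\frac{-4x}{1+2x}\geq\frac4{\sqrt3}.
\]
Then $\Psi>\lambda$ by \eqref{lambda}, which proves (ii). Finally, with $\delta=-1/(9\tau')$, we have
\[
\frac{1+|w|^2+4x}{2|w|}=\cosh(2\pi\imag\delta)+2\cos2\pi\Bigl(\real\delta-\frac\eps3\Bigr)=-\frac{2\sqrt3\,\pi\eps}{9\sigma}+O(\sigma^{-2}),
\]
and (iii) follows.
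\end{proof}

\begin{pro}\label{separate}
There is an absolute constant $\kappa>0$ such that, for $N$ large, the function
\[
K=K_0+\frac{\eps\kappa}N\bigl(3H_{1/3}-4H_{2/3}\bigr)
\]
has no zero on $\{H_1=\lambda\}$. Moreover, $K$ takes both signs on some compact path contained in $\{H_1>\lambda\}$.
\end{pro}

\begin{proof}
Let $I$ be as in Lemma \ref{compact}, and let $c_1,C_1$ be the corresponding constants of Lemma \ref{K0}. On $\{H_1=\lambda\}$ we have $S_1=\lambda+o(1)$, and $S_1=t+O(|u|^{-2})$ when $|u|$ is large. So there is a constant $C_2$ such that, on this curve and for $N$ large,
\begin{equation}\label{long u}
|u|\geq C_2\quad\Longrightarrow\quad t>0.71.
\end{equation}
Choose $\sigma_0$ so large that the following hold for $|\sigma|\geq\sigma_0$ and $t\in I$: Lemma \ref{neck}(iii) applies, $c_1|\sigma|-C_1\geq1$, and $|3\tau'\omega|\geq C_2$. By Lemma \ref{neck}(ii) and compactness, we can choose $\kappa>0$ such that, for both values of $\eps$,
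\begin{equation}\label{kappa}
\pi\kappa|\Phi(\tau')|>C_1(1+\sigma_0)\qquad\text{whenever }|\sigma|\leq\sigma_0,\ t\in I,\ \Psi(\tau')=\lambda .
\end{equation}

Suppose that there is a sequence of points with $N\to\infty$, $H_1=\lambda$ and $K=0$. Then $K_0=O(1/N)$ by Lemma \ref{compact}. After extraction, $\eps$ is constant, $t$ converges, and either $\sigma$ converges or $|\sigma|\to\infty$.

\emph{First case: $\sigma$ converges.} Let $\tau'_\infty=\sigma_\infty+it_\infty$ be the limit of $\tau'$. The vector $3\tau'\omega$ is primitive in $\Lambda_0$ and bounded, while $\Lambda_0$ has covolume $N$. So it equals $\pm u$ for $N$ large. Lemma \ref{neck}(i) gives $\Psi(\tau'_\infty)=\lambda$ and
\[
0=NK=NK_0+\pi\kappa\eps\Phi(\tau'_\infty)+o(1).
\]
If $|\sigma_\infty|\leq\sigma_0$, this contradicts \eqref{kappa} and Lemma \ref{K0}(i). If $|\sigma_\infty|>\sigma_0$, then $t>0.71$ by \eqref{long u}. Both terms then have the sign of $-\sigma_\infty$, and $|NK_0|\geq1$. This is again a contradiction.

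\emph{Second case: $|\sigma|\to\infty$.} Lemma \ref{K0}(ii) forces $t<0.71$ for $N$ large, so $u=\pm(n\tau-jN)\omega$ is bounded by \eqref{long u}. We may assume that $n\geq1$ and $j$ are constant. Then $\theta=j/n+O(1/N)$. The cases $n=1$ and $n=2$ are excluded by Lemma \ref{K0}(iii), and $n=3$ would make $\sigma$ bounded. Thus $n\geq4$.

If $n$ is odd, put $L'=L_1$ and $n'=n$. If $n$ is even, put $L'=\omega+2\Z u$ and $n'=2n$. In both cases $L'$ contains all the primitive vectors of $L_1$, and $n'=5$ or $n'\geq7$. By Lemma \ref{poisson}, the terms of $\sum_{v\in L'}|v|^{-2}$ other than the largest add up to at most $\pi/5$. As $S_1\to\lambda$, the largest term comes from a primitive vector, so it equals $t$. The same lemma gives
\[
S_1\leq\frac\pi{n'}\coth\frac\pi{n't}.
\]
If $n'\geq7$, this contradicts \eqref{lambda}, because $t<0.71$. Hence $n=5$, and \eqref{lambda} gives $t>0.6$ for $N$ large. But $\theta$ tends to $\frac15$ or $\frac25$, so Lemma \ref{K0}(iii) contradicts $K_0=O(1/N)$.

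For the last assertion, take the path $(\Z\tau+\Z,\tau/N)$, where $\tau=N\theta+i$ and $0\leq\theta\leq\frac12$. On it, all nonzero lattice vectors have length at least $1$. The vector $1$ has label $1$, and lies in $L_1$ because $|\langle u,1\rangle|\leq|u|<N/2$. Proposition \ref{approx} gives $H_1\geq1-o(1)$ and $K=K_0+O(1/N)$. By Lemma \ref{K0}(iii), $K$ is positive at $\theta=0$ and negative at $\theta=\frac12$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec proof}

We begin with prime powers.

\begin{pro}\label{prime power}
There is $N_1$ such that the conclusion of Theorem \ref{main} holds, with modular units as coordinates, for every $N\geq N_1$ which is a power of a prime $p\geq5$.
\end{pro}

\begin{proof}
Write $H_1=U_{\alpha_0}$ and $K=U_{\beta_0}$. Let $X^\circ$ be the complement of the wide cusps in $X_1(N)(\C)$. A level set of a harmonic function has no isolated point. By the compactness statement of Lemma \ref{compact}, it follows that $H_1\neq\lambda$ at the narrow cusps. So by \eqref{orderH} and Proposition \ref{separate}, the triple $(\alpha,\beta,\lambda')=(\alpha_0,\beta_0,\lambda)$ has the following properties:
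\begin{enumerate}
\item[(a)] $o_1(\alpha)>0$, and $o_c(\alpha)<0$ at the other wide cusps;
\item[(b)] $(U_\alpha,U_\beta)\neq(\lambda',0)$ everywhere on $X^\circ$;
\item[(c)] $U_\beta$ takes both signs on a compact path on which $U_\alpha>\lambda'$.
\end{enumerate}
These properties persist for all nearby triples with $\alpha,\beta$ admissible. For (b), note that by (a) the function $|U_\alpha|$ is uniformly large near the wide cusps, and the rest of $X^\circ$ is compact.

By \eqref{order}, the linear forms $\beta(1)$ and $o_1(\beta)$ on admissible functions are nonzero multiples of
\[
\sum_{k\in(\Z/N\Z)^\times}\hat\beta(k)\sin^2\frac{\pi k}N\qquad\text{and}\qquad\sum_{k\in(\Z/N\Z)^\times}\hat\beta(k)\Bigl(\sin\frac{\pi k}N\Bigr)^{-2}.
\]
They are independent, because the functions $1,v,1/v$ are independent on any set of at least three positive numbers. Admissibility is a rational linear condition. We can therefore choose $\alpha,\beta$ with rational values, close to $\alpha_0,\beta_0$, such that
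\begin{equation}\label{generic}
o_1(\alpha)\beta(1)\neq o_1(\beta)\alpha(1).
\end{equation}
Let $D\geq1$ be an integer such that $D\alpha$ and $D\beta$ take values in $12N\Z$. Choose a rational number $r>1$ for which $\lambda'=(\log r)/D$ is so close to $\lambda$ that (a), (b) and (c) hold. Put
\[
x=\prod_{m\neq0}g_{0,m}^{D\alpha(m)},\qquad y=\prod_{m\neq0}g_{0,m}^{D\beta(m)}\qquad\text{in }\Q(X_1(N)).
\]

We claim that $x$ and $y$ generate this field. By (a), the only pole of $x$ is the cusp $0$, whose label is $\pm1$. In the local parameter $s=\e(-1/(N\tau))$ we have, up to roots of unity,
\[
x=s^{k}(1-2D\alpha(1)s+\cdots),\qquad y=s^{l}(1-2D\beta(1)s+\cdots),
\]
where $(k,l)$ is a nonzero multiple of $(o_1(\alpha),o_1(\beta))$. By \eqref{generic}, the function $y^kx^{-l}$ is unramified at this cusp. The map from $X_1(N)$ to the curve with function field $\Q(x,y)$ thus has a fibre consisting of one unramified point. This proves the claim.

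By (b), the set $\gamma=\{|y|=1,\ |x|>r\}$ is a union of connected components of $\{|y|=1\}$, so it is a closed cycle. It is nonempty by (c). Hence $e=\frac1{2\pi}\int_\gamma\darg y$ is a positive integer. Let $P$ be the equation of $(x/r,y)$, scaled so that $A_0=r^e$ in \eqref{lead}. It has no zero on $T^2$. At the pole of $x$ we have $|y|\in\{0,1,\infty\}$, so $m(A)=e\log r$. Now \eqref{jensen} gives
\[
m(P)=e\log r+\frac1{2\pi}\int_\gamma\log\Bigl|\frac xr\Bigr|\darg y=\frac1{2\pi}\int_\gamma\eta(x,y),
\]
and the middle expression is positive. Proposition \ref{cuspidal}, applied to $D\alpha$ and $D\beta$, gives $m(P)=L'(F/2,0)$ with $F\in S_2(\Gamma_1(N))$. Since $2Ne_{a,b}$ has integer coefficients, \eqref{Fcd} shows that $F/2$ does too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{cover}, if $X_1(M)$ has an equation as in the first assertion, then so does $X_1(N)$ for every multiple $N$ of $M$. Every sufficiently large $N$ is divisible by $27$, by $64$, or by a prime power covered by Proposition \ref{prime power}. It remains to treat the levels $27$ and $64$.

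Let $f_{27}$ and $f_{64}$ be the newforms of weight $2$ on $\Gamma_0(27)$ and $\Gamma_0(64)$. We use two evaluations of Rodriguez Villegas \cite{RV} (see also \cite{Rog,Sam}):
\[
m(X^3+Y^3+1+6XY)=3L'(f_{27},0),\qquad m\Bigl(X+\frac1X+Y+\frac1Y+4\sqrt2\Bigr)=L'(f_{64},0).
\]
After monomial substitutions, the second one gives
\[
m\bigl((X+1)^2(Y+1)^2-32XY\bigr)=2L'(f_{64},0).
\]
This polynomial defines the elliptic curve $v^2=u(u^2+12u+4)$ of conductor $64$, where $u=-2X$. The cubic $X^3+Y^3+1+6XY$ defines an elliptic curve of conductor $27$. Both polynomials have absolute value at least $3$ on $T^2$, so their Mahler measures are positive. We conclude by applying Lemma \ref{cover} to the modular parametrizations of these two curves.
\end{proof}

\begin{remark}
The scaling by $r$ in Proposition \ref{prime power} amounts to integrating over the torus $|X|=r$, $|Y|=1$, as Lal\'in and Mittal do for elliptic curves \cite{LM}. Our argument needs $\lambda>0$, hence $r\neq1$, and this is why it does not give integer coefficients.
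\end{remark}

\begin{question}
Does Theorem \ref{main} hold whenever $X_1(N)$ has positive genus? If zeros on $T^2$ are allowed, can one take $P\in\Z[X,Y]$ for infinitely many prime levels?
\end{question}

\section{Explicit equations in levels divisible by $16$}

In this section we prove Theorem \ref{explicit}. Let $N=8n$ with $n$ even, and take $p=2$.

A product $\prod E_m^{e_m}$ is modular for $\Gamma_1(N)$ if $\sum e_m\equiv0\bmod12$, $\sum me_m\equiv0\bmod2$ and $\sum m^2e_m\equiv0\bmod2N$ \cite[\S2.2]{Yang}. This applies to $x$ and $y$. We compose them with $\tau\mapsto-1/(N\tau)$, which does not change $P_N$. Then $E_m$ becomes $g_{0,m}$ up to a root of unity, and $x,y\in\Q(X_1(N))$. With $Q=nz$, we have
\[
\log|x|=\ell(z+Q)+\ell(z-Q)-\ell(z+3Q)-\ell(z-3Q),\qquad\log|y|=\ell(Q)-\ell(3Q).
\]
These are functions $U_\alpha$ and $U_\beta$, where $\alpha$ and $\beta$ change sign under $m\mapsto m+N/2$ and are supported on elements of even order. So $\alpha$ and $\beta$ are admissible. The form \eqref{Fcd} becomes
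\[
F_{k,d}=\sum_{m\in\{n\pm1,\,3n\pm1\}}\ \sum_{m'\in\{\pm n,\,\pm3n\}}\chi(m)\chi(m')\,e_{mk,m'd}\,e_{md,-m'k},
\]
where $\chi=1$ at $n\pm1$ and $\pm n$, and $\chi=-1$ at $3n\pm1$ and $\pm3n$. We define
\begin{equation}\label{fN}
f_N=-\sum_{\substack{0<c<d<N/2,\ \gcd(c,d,N)=1\\ c\equiv\pm1,\ d\equiv\pm3\ (8)}}\bigl(F_{d+c,d}+F_{d-c,d}\bigr).
\end{equation}
Here $d$ is odd and $8\nmid d\pm c$. So no index of any series $e_{a,b}$ in this formula is zero, and $f_N$ has integer coefficients.

\begin{lem}\label{equation}
The polynomial $P_N$ is a defining equation of $X_1(N)$. Up to sign, its leading coefficient with respect to $X$ is a power of $Y$.
\end{lem}

\begin{proof}
The function $y^2$ is the pull-back under $(\Lambda,z)\mapsto(\Lambda,Q)$ of the unit $(E_1/E_3)^2$ of level $8$. This unit is supported on the two wide cusps of $X_1(8)$ and has a simple zero at the cusp $0$. So it generates $\Q(X_1(8))$.

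By the product formula for the Weierstrass function \cite[Ch.~18]{Lang}, the difference
\[
\log|\wp(z)-\wp(z')|-\bigl(\ell(z+z')+\ell(z-z')-2\ell(z)-2\ell(z')\bigr)
\]
depends only on $\Lambda$. Hence, up to a constant of absolute value $1$,
\begin{equation}\label{wp}
\frac x{y^2}=\frac{\wp(z)-\wp(Q)}{\wp(z)-\wp(3Q)}.
\end{equation}
Thus $y$ determines $(\Lambda,\pm Q)$, and then $x$ determines $\pm z$. This shows that $\Q(x,y)=\Q(X_1(N))$.

The poles of $x$ are wide cusps, where $y$ is $0$ or $\infty$. So the monic minimal polynomial of $x$ over $\Q(y)$ has coefficients in $\Q[y,1/y]$. Its roots are functions $x\circ h$ with $h\in\Gamma_1(8)$. Since $h0$ is a wide cusp, the expansion of $x\circ h$ at the cusp $0$ is a product of a root of unity, a monomial, and factors $(1-\zeta^is^j)^{\pm1}$ with $j\geq1$, where $s=\e(-1/(N\tau))$. So the coefficients of the minimal polynomial have integral expansions. As $y\in s^{n/2}(1+s\Z[[s]])$, they belong to $\Z[y,1/y]$.
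\end{proof}

For $\gcd(c,d,N)=1$, let $\delta(c,d)$ be the arc described by $(\Z\tau+\Z,(c\tau+d)/N)$ when $\tau$ moves from $-1$ to $1$ along the upper unit half-circle. In homology relative to the cusps,
\begin{equation}\label{delta}
\delta(c,d)=\xi(c+d,d)-\xi(c-d,d).
\end{equation}
Let $\Sigma$ be the set of pairs with $|c|,|d|<N/2$, $\gcd(c,d,N)=1$, $c\equiv1\bmod 8$ and $d\equiv\pm3\bmod8$.

\begin{lem}\label{arcs}
The subset $\{|y|=1\}$ of $Y_1(N)(\C)$, oriented by increasing $\arg y$, is the disjoint union of the arcs $\delta(c,d)$ with $(c,d)\in\Sigma$. On $\delta(c,d)$, we have $|x|<1$ if $|c|<|d|$, and $|x|>1$ otherwise.
\end{lem}

\begin{proof}
Let $|\tau|=1$. Rotate the lattice to $\Z\tau^{1/2}+\Z\tau^{-1/2}$, so that complex conjugation exchanges the two basis vectors. For $(c,d)\in\Sigma$ we get $\bar Q=\pm3Q$ in $\C/\Lambda$, hence $|y|=1$.

The curve $X_1(8)$ has one cusp with label $\pm2$ and one with label $4$, so both are real points. Its arc $\delta(1,3)$ goes from the first to the second, and its arc $\delta(1,-3)$ goes back. These two open arcs are immersed in the circle $|y^2|=1$, contain no cusp, and are exchanged by complex conjugation. They are therefore the two halves of this circle, each traversed once. The arcs indexed by $\Sigma$ are exactly their lifts to $Y_1(N)$.

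We check the orientation on $\delta(1,3)$. The $j$-invariant is at most $1728$ on the circle, and exceeds $1728$ at $\tau=it$ for $t>1$. So $|y|\neq1$ along this half-line, which ends at the cusp with label $\pm1$, where $y=0$. Hence $|y|<1$ to the left of $\delta(1,3)$, and $\arg y$ increases along it.

Let $\|a\|$ denote the distance from $a$ to $\Z$. The value $\wp(a\tau^{1/2}+b\tau^{-1/2})$ is real or infinite exactly when $\|a\|=\|b\|$. The regions $\|a\|<\|b\|$ and $\|a\|>\|b\|$ of $\C/\Lambda$ are connected and are exchanged by conjugation. So they are the inverse images under $\wp$ of the two half-planes. The point $Q$ lies in the first region, and $\wp(3Q)=\overline{\wp(Q)}$. By \eqref{wp}, we have $|x|<1$ when $z$ lies in the first region, and $|x|>1$ when it lies in the second. Finally $|c|\neq|d|$, by the congruences modulo $8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
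Let $\gamma$ be the sum of the arcs $\delta(c,d)$ with $(c,d)\in\Sigma$ and $|c|<|d|$. The diamond involution $\iota=\langle1+N/2\rangle$ adds $N/2$ to both $c$ and $d$. Since $16\mid N$, it preserves $\Sigma$, and it reverses the inequality $|c|<|d|$. So $\gamma+\iota\gamma$ is the whole cycle $\{|y|=1\}$, which has zero boundary.

The ends of our arcs are the cusps given by the bottom rows $(k,d)$ with $k=c\pm d$. Such a cusp depends only on $k\bmod N$ and $d\bmod\gcd(k,N)$. As $k$ is even and not divisible by $8$, the involution $\iota$ changes neither. Hence $2\partial\gamma=\partial(\gamma+\iota\gamma)=0$, and $\gamma$ is closed.

The involution $\iota$ fixes $y^2$ and changes the sign of $\log|x|$. By \eqref{jensen} and Lemmas \ref{equation} and \ref{arcs},
\[
m(P_N)=\frac1{2\pi}\int_{\iota\gamma}\log|x|\darg y=-\frac1{2\pi}\int_\gamma\eta(x,y),
\]
and this number is positive. We apply Proposition \ref{cuspidal} to the decomposition \eqref{delta}. Since $\delta(-c,-d)=\delta(c,d)$, we may index the arcs of $\gamma$ by the pairs $(\pm c,d)$, with $(c,d)$ as in \eqref{fN}. The relation $e_{-a,-b}=-e_{a,b}$ gives $F_{-k,d}=-F_{k,d}$. So the cusp form attached to $\gamma$ is $-2f_N$, and $m(P_N)=L'(f_N,0)$.
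\end{proof}

\begin{cor}\label{cor16}
Let $f=2q-2q^2+\cdots$ be the sum of the two newforms of weight $2$ on $\Gamma_1(16)$. Then
\[
m(Y-X-XY-XY^2+X^2Y+XY^3)=L'(f,0).
\]
\end{cor}

\begin{proof}
By \cite[\S6.1]{Br15}, this polynomial relates $E_1E_5/(E_3E_7)$ and $E_2/E_6$. Up to sign, these units are the images of $x$ and $1/y$ under $\langle5\rangle$. So its Mahler measure is $m(P_{16})$. The pairs in \eqref{fN} are $(1,3)$ and $(1,5)$. Multiplying out the series, we find
\[
F_{4,3}=-q+O(q^3),\quad F_{2,3}=2q^2+O(q^3),\quad F_{6,5}=O(q^3),\quad F_{4,5}=-q+O(q^3).
\]
Hence $f_{16}=2q-2q^2+O(q^3)$. The space $S_2(\Gamma_1(16))$ is spanned by the two newforms $q+(-1\pm i)q^2+\cdots$, so its elements are determined by their first two coefficients. Thus $f_{16}=f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ} M. J. Bertin and W. Zudilin, \emph{On the Mahler measure of a family of genus 2 curves}, Math. Z. 283 (2016); arXiv:1405.4396.

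\bibitem{BG} L. Borisov and P. Gunnells, \emph{Toric modular forms and nonvanishing of $L$-functions}, J. Reine Angew. Math. 539 (2001).

\bibitem{Boyd} D. W. Boyd, \emph{Mahler's measure and special values of $L$-functions}, Experiment. Math. 7 (1998), 37--82.

\bibitem{Br06} F. Brunault, \emph{Version explicite du th\'eor\`eme de Beilinson pour la courbe modulaire $X_1(N)$}, C. R. Math. Acad. Sci. Paris 343 (2006).

\bibitem{Br15} F. Brunault, \emph{On the Mahler measure associated to $X_1(13)$}, arXiv:1503.04631.

\bibitem{Br16} F. Brunault, \emph{Regulators of Siegel units and applications}, J. Number Theory 163 (2016); arXiv:1504.08127.

\bibitem{Den} C. Deninger, \emph{Deligne periods of mixed motives, $K$-theory and the entropy of certain $\Z^n$-actions}, J. Amer. Math. Soc. 10 (1997).

\bibitem{GT} X. Guo and Z. Tao, \emph{The weak Chinburg conjecture on Mahler measures}, arXiv:2609.14479.

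\bibitem{KL} D. Kubert and S. Lang, \emph{Modular units}, Springer, 1981.

\bibitem{LM} M. Lal\'in and T. Mittal, \emph{The Mahler measure for arbitrary tori}, arXiv:1708.02466.

\bibitem{Lang} S. Lang, \emph{Elliptic functions}, 2nd ed., Springer, 1987.

\bibitem{LQ} H. Liu and H. Qin, \emph{Mahler measure of polynomials defining genus 2 and 3 curves}, arXiv:1910.10884.

\bibitem{Man} Yu. I. Manin, \emph{Parabolic points and zeta functions of modular curves}, Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972).

\bibitem{Mel} A. Mellit, \emph{Elliptic dilogarithms and parallel lines}, J. Number Theory 204 (2019).

\bibitem{RV} F. Rodriguez Villegas, \emph{Modular Mahler measures I}, in Topics in number theory, Math. Appl. 467, Kluwer, 1999, 17--48.

\bibitem{Rog} M. Rogers, \emph{Hypergeometric formulas for lattice sums and Mahler measures}, Int. Math. Res. Not. (2011).

\bibitem{RZ} M. Rogers and W. Zudilin, \emph{On the Mahler measure of $1+X+1/X+Y+1/Y$}, Int. Math. Res. Not. (2014); arXiv:1102.1153.

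\bibitem{Sam} D. Samart, \emph{Mahler measures as linear combinations of $L$-values of multiple modular forms}, arXiv:1303.6376.

\bibitem{Sch} B. Schoeneberg, \emph{Elliptic modular functions}, Springer, 1974.

\bibitem{Yang} Y. Yang, \emph{Modular units and cuspidal divisor class groups of $X_1(N)$}, J. Algebra 322 (2009); arXiv:0712.0629.

\bibitem{Zud} W. Zudilin, \emph{Regulator of modular units and Mahler measures}, Math. Proc. Cambridge Philos. Soc. 156 (2014), 313--326.

\end{thebibliography}

\end{document}
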